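\documentclass[12pt]{article}

\usepackage{amsmath,enumerate,amssymb,amsthm}

\title{Equivalent cyclic and constacyclic codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\proof{\noindent{\sc Proof}.\ }
\def\QED{\hfill$\square$\medskip}
\DeclareMathOperator{\ord}{ord}
\newcommand{\sg}[1]{\langle {#1}\rangle}

\begin{document}

\maketitle

\begin{abstract}
Let $\lambda$ be a non-zero element of the finite field $\F_q$. A
$\lambda$-constacyclic code of length $n$ is an ideal of $\F_q[X]/(X^n-\lambda)$, and
it is cyclic if $\lambda=1$. For all $n$ and $q$, repeated roots included, we give
necessary and sufficient conditions for the permutation equivalence of two cyclic codes
and for the monomial equivalence of two constacyclic codes. We also determine the pairs
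$(n,q)$ for which permutation equivalent cyclic codes are always multiplier equivalent.
\end{abstract}

\section{Introduction}

Let $\F_q$ be a field of characteristic $p$ and let $\lambda\in\F_q^*$. A
{\em $\lambda$-constacyclic code} of length $n$ is an ideal $C$ of
$R_\lambda=\F_q[X]/(X^n-\lambda)$. Coordinates are taken in the basis
$1,x,\dots,x^{n-1}$, where $x$ is the image of $X$. The code is {\em cyclic} if
$\lambda=1$. It is determined by its {\em check polynomial}, the monic generator of its
annihilator in $\F_q[X]$. Let $\lambda'\in\F_q^*$ be a second constant, let $y$ be the
image of $X$ in $R_{\lambda'}$, and let $U\le\F_q^*$ be a subgroup containing $\lambda$
and $\lambda'$. A linear bijection $R_\lambda\to R_{\lambda'}$ is {\em $U$-monomial} if
it sends every power of $x$ to a $U$-multiple of a power of $y$. Two codes are
{\em $U$-equivalent} if such a map carries one onto the other. For $U=1$ this is
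permutation equivalence of cyclic codes, and for $U=\F_q^*$ it is monomial equivalence
of constacyclic codes. The equivalence problem asks for an explicit criterion for these
relations.

The obvious equivalences of cyclic codes are the {\em multipliers} $x\mapsto x^s$, where
$\gcd(s,n)=1$. By a theorem of P\'alfy \cite{Pal87}, they suffice for permutation
equivalence if $n=4$ or $\gcd(n,\phi(n))=1$, where $\phi$ is Euler's function. Huffman,
Job and Pless \cite{HufJP93} introduced generalized multipliers and settled the case
when $n$ is the square of a prime. See \cite{Huf96} for products of two primes and
\cite{GueG12} for prime powers. Muzychuk \cite{Muz11} solved the permutation equivalence
problem for $\gcd(n,q)=1$, by applying his isomorphism criterion for circulant graphs
\cite{Muz04} to the generating idempotent of the code. If $p\mid n$, such an idempotent
need not exist. The algorithm of Muzychuk and Ponomarenko \cite{MuzP17} works for all
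$n$, but it takes the automorphism group of the code as input. Monomial equivalence of
cyclic codes was settled by Dobson \cite{Dob15} when $\gcd(n,q(q-1))=1$ and when $n$ is
a prime. For other lengths and for constacyclic codes various sufficient conditions are
known \cite{AydLV19,DasL22,DasPCGS24}, and Dastbasteh and Lison\v ek \cite{DasL22} found
equivalences which come neither from affine maps on the roots nor from the generalized
multipliers of \cite{HufJP93}. In this paper we solve the problem for all $n$, $q$
and $U$.

We need some notation. Write $n=p^\nu m$ with $p\nmid m$. Let $K$ be the algebraic
closure of $\F_q$, and let $\mu_k$ be the group of $k$-th roots of unity in $K$. Let
$D(k)$ be the set of all prime powers $d>1$ dividing $k$, and let $r(d)$ be the prime
dividing $d$. For $0\le i<p^\nu$ define the digits $i_c\in\{0,\dots,p-1\}$ by
$i=\sum_{c\in D(p^\nu)}i_c\,p^\nu/c$, and put
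\[ Z_i(C)=\{\xi\in K : (X-\xi)^{i+1}\text{ divides the check polynomial of }C\}. \]

A {\em parameter system} $\tau$ consists of the following data for each $d\in D(m)$:
\begin{enumerate}[(a)]
\item an integer $s_d$ prime to $d$, with $0<s_d<d$;
\item a scalar $\theta_d\in U$;
\item for each $c\in D(p^\nu)$, an element $\alpha_{c,d}\in\F_p^*$ whose order is a
power of $r(d)$.
\end{enumerate}
We put $\alpha_d^{[i]}=\prod_c\alpha_{c,d}^{\,i_c}$. Let $f\mid m$, $\xi^n=\lambda$ and
$\eta^n=\lambda'$. The cosets $\xi\mu_{m/f}$ and $\eta\mu_{m/f}$ are
{\em $i$-matched} by $\tau$ if
\begin{equation}\label{match}
\eta^{n/d}=\theta_d\,\alpha_d^{[i]}\,\xi^{s_dn/d}\quad\text{for every } d\in D(f).
\end{equation}
This does not depend on the representatives $\xi$ and $\eta$.

A parameter system also defines a map. For $c\in D(p^\nu)$ let $x_c$ and $y_c$ be the
unique $U$-multiples of $x^{n/c}$ and $y^{n/c}$ which have order $c$. For $d\in D(m)$
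put $y_d=y^{n/d}$. Let $\Phi_\tau:R_\lambda\to R_{\lambda'}$ be the linear map
\begin{equation}\label{Phi}
\prod_{c\in D(p^\nu)}x_c^{u_c}\prod_{d\in D(m)}\big(\theta_dx^{s_dn/d}\big)^{u_d}
\ \longmapsto\ \prod_{c\in D(p^\nu)}y_c^{u_c'}\prod_{d\in D(m)}y_d^{u_d},
\end{equation}
where $0\le u_d<r(d)$, $0\le u_c,u_c'<p$, and $u_c'=u_c\prod_d\alpha_{c,d}^{u_d}$ in
$\F_p$. Up to factors from $U$, the products on the two sides run through the powers of
$x$ and of $y$, respectively. Hence $\Phi_\tau$ is $U$-monomial.

\begin{thm}\label{MAIN1}
The following are equivalent for any two constacyclic codes $C\subseteq R_\lambda$ and
$C'\subseteq R_{\lambda'}$.
\begin{enumerate}[(1)]
\item $C$ and $C'$ are $U$-equivalent.
\item $\Phi_\tau(C)=C'$ for some parameter system $\tau$.
\item There is a parameter system $\tau$ such that, for every $0\le i<p^\nu$, one can
write $Z_i(C)=\bigcup_jS_j$ and $Z_i(C')=\bigcup_jS_j'$, where $S_j$ and $S_j'$ are
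cosets which are $i$-matched by $\tau$. (The divisor $f$ may vary with $j$.)
\end{enumerate}
\end{thm}

For a given code only few parameter systems have to be tried. In Section 5 we define
the systems {\em reduced for $C$} directly from $\lambda'$ and the sets $Z_i(C)$, and
prove the following.

\begin{thm}\label{MAIN2}
At most $\phi(n)\gcd(n,|U|)$ parameter systems are reduced for $C$. A constacyclic code
$C'\subseteq R_{\lambda'}$ is $U$-equivalent to $C$ if and only if $C'=\Phi_\tau(C)$
for one of them.
\end{thm}

Finally, we decide when multipliers suffice. Here $\ord_k(q)$ is the multiplicative
order of $q$ modulo $k$.

\begin{thm}\label{MAIN3}
Any two permutation equivalent cyclic codes of length $n=p^\nu m$ over $\F_q$ are
equivalent by a multiplier if and only if
\begin{enumerate}[(1)]
\item $\nu=0$ or $\gcd(m,p-1)=1$; and
\item $\ord_{m/r}(q)=\phi(r^{e-1})\ord_{m/r^e}(q)$ for every prime $r\mid m$, where
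$r^e$ is the largest power of $r$ dividing $m$.
\end{enumerate}
\end{thm}

\noindent{\bf Remark.}
If $U=1$ and $\nu=0$, then the maps $\Phi_\tau$ are generalized multipliers of the kind
used in \cite{Muz04}, and Theorem \ref{MAIN2} recovers the solution in \cite{Muz11} with
the same bound $\phi(n)$. The scalars $\theta_d$ account for monomial maps, and the
elements $\alpha_{c,d}$ account for repeated roots. Condition (2) of Theorem
\ref{MAIN3} is automatic if $m$ is square-free or twice square-free; for $\nu=0$ this
case is \cite[Theorem 2]{Muz11}. For binary codes the condition also holds for $m=63$,
while it fails for $m=45$ and $m=49$.

\medskip

Following Babai \cite{Bab77}, we turn the equivalence problem into a conjugacy problem
in the automorphism group. Koike-Quintanar and Kov\'acs
\cite{KoiK12} used this idea for cyclic Haar graphs, where the cyclic groups to be compared are
semiregular rather than regular. In Section 2 we conjugate the shifts of two equivalent
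codes into a special position (Theorem \ref{LINK}). This rests on a theorem of Muzychuk
\cite{Muz99}, and through it on the classification of finite simple groups. In Section 3
we describe the subspaces invariant under two shifts in this position (Theorem
\ref{CELL}). The three theorems above are derived in Sections 4 and 5.

\section{A Babai type reduction}

Maps act on the left. For standard facts on permutation groups we refer to
\cite{DixM96}. A {\em monomial space} is an $n$-dimensional vector space $V$ over $K$,
together with a set $\Omega$ of $n$ lines whose direct sum is $V$. For
$\Delta\subseteq\Omega$, the sum of the lines in $\Delta$ is denoted by $V_\Delta$. A
linear bijection $g$ of $V$ is {\em monomial} if it permutes $\Omega$. We write $\bar g$
for the induced permutation, and use the same notation for groups. Since $K$ is
algebraic over $\F_p$, every finitely generated group of monomial maps is finite. Note
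also that every element of $K^*$ has order prime to $p$.

The basic example is $V=K\otimes R_\lambda$ with the lines $Kx^j$. We identify a ring
element with the map of multiplication by it. If $\lambda=1$ and $|U|=2$, then $\sg{x}$
has two regular orbits on the vectors $\pm x^j$, so it is a bicyclic group in the sense
of \cite{KoiK12}. It will be convenient to replace the shift $x$ by a family of maps,
one for each prime power dividing $n$.

A {\em frame} on $V$ is a family $a=(a_d)_{d\in D(n)}$ of commuting monomial maps such
that
\begin{enumerate}[(F1)]
\item each $\bar a_d$ has order $d$, and these permutations generate a regular cyclic
group on $\Omega$;
\item $a_c$ has order $c$ for every $c\in D(p^\nu)$.
\end{enumerate}
Let $v$ be a non-zero vector in a line $\omega\in\Omega$. Two frames $a$ and $b$ are
{\em linked at $v$} if
\begin{enumerate}[(L1)]
\item the group generated by all $a_d$ and $b_d$ is solvable;
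\item for each prime $r$, the permutations $\bar a_d$ and $\bar b_d$ with $r(d)=r$
generate an $r$-group;
\item $a_dv=b_dv$ for every $d\in D(n)$.
\end{enumerate}

We use two known results. The first is \cite[Theorem 1.8]{Muz99}; see also
\cite{MuzP17}.

\begin{thm}\label{MUZ}
Let $A$ be a regular cyclic subgroup of a finite permutation group $\Gamma$. Then
$\Gamma$ has a solvable subgroup which contains $A$ and contains a $\Gamma$-conjugate of
every regular cyclic subgroup of $\Gamma$.
\end{thm}

The second is due to P.~Hall, see \cite[Chapter I, Section 4]{DoeH92}. A {\em Sylow
basis} of a finite group is a family of pairwise permutable Sylow subgroups, one for
each prime. Hall's theory is combined with Theorem \ref{MUZ} in \cite{Muz11} as well.

\begin{thm}\label{HALL}
Let $L$ be a finite solvable group and let $H\le L$. Then $L$ has a Sylow basis $(L_r)$
such that $L_r\cap H$ is a Sylow $r$-subgroup of $H$ for every $r$. Any two Sylow bases
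of $L$ are conjugate in $L$.
\end{thm}

\begin{thm}\label{LINK}
Let $C\subseteq R_\lambda$ and $C'\subseteq R_{\lambda'}$ be $U$-equivalent constacyclic
codes. Then there are a $U$-monomial map $\psi$ with $\psi(C)=C'$ and $\psi(1)=1$,
scalars $\theta_d\in U$, and integers $0<s_d<d$ prime to $d$, such that
\[ a_d=\theta_dx^{s_dn/d}\quad\text{and}\quad b_d=\psi^{-1}y_d\psi\qquad(d\in D(n)) \]
are frames on $K\otimes R_\lambda$ linked at the vector $1$.
\end{thm}

\proof
Let $\Gamma$ be the group of $U$-monomial maps of $R_\lambda$ which preserve $C$. Choose
a $U$-monomial map $\psi$ with $\psi(C)=C'$, and put $A=\sg{U,x}$ and
$B=\sg{U,\psi^{-1}y\psi}$. These are abelian subgroups of $\Gamma$. Both are regular on
the set of $U$-multiples of powers of $x$, and $\bar A$ and $\bar B$ are regular cyclic
groups on $\Omega$. For $g\in\Gamma$ we may replace $\psi$ by $\psi g$, which replaces
$B$ by $g^{-1}Bg$.

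The kernel of $\Gamma\to\bar\Gamma$ is abelian. So by Theorem \ref{MUZ} we may assume
that $A$ and $B$ lie in a solvable group $L\le\Gamma$. By Theorem \ref{HALL}, after
conjugating $B$ in $L$, there is a Sylow basis $(L_r)$ such that $L_r$ contains the Sylow
$r$-subgroups $A_r$ and $B_r$ for every $r$. Apply Theorem \ref{HALL} also to the
stabilizer of a line. It gives a line $\omega=Kx^j$ such that $L_r\cap L_\omega$ is a
Sylow $r$-subgroup of $L_\omega$ for every $r$. Conjugating $B$ and the basis by
$x^j\in A$, we may assume that $\omega=K\cdot 1$. Multiplying $\psi$ on the left by an
element of $\sg{U,y}$ does not change $B$, so we may also assume that $\psi(1)=1$.

The maps $b_d=\psi^{-1}y_d\psi$ form a frame. Let $a_d$ be the unique element of $A$ with
$a_d(1)=b_d(1)$, and let $r=r(d)$. By the choice of $\omega$, the length of its
$L_r$-orbit is the $r$-part of $n$. Hence $\bar A_r$ and $\bar B_r$ are both regular on
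this orbit. A transitive $r$-group has blocks of every size dividing its degree. A block
of size $k$ containing $\omega$ is the orbit of $\omega$ under the subgroup of order $k$
of $\bar A$, and also under that of $\bar B$. Taking $k=d$ and $k=d/r$, we see that
$\bar a_d$ has order $d$. Thus $a_d$ has the stated form, and (F1) and (L1)--(L3) hold.

Finally, let $c\in D(p^\nu)$ and write $a_c=\theta g$ with $\theta\in U$ and $g\in A_p$.
The $p$-element $g^{-1}b_c\in L_p$ has the eigenvalue $\theta$. So $\theta=1$, and (F2)
follows because $A_p\cap U=1$.
\QED

\section{Codes invariant under two linked frames}

Let $a$ be a frame on a monomial space $V$, and let $v\ne0$ lie in a line $\omega$. For
$0\le j<p$ and $0\le i<p^\nu$ put
\[ \varepsilon_j(X)=\sum_{u=0}^{p-1}u^jX^u\quad(\text{with }0^0=1),\qquad
E_i(a)=\prod_{c\in D(p^\nu)}\varepsilon_{i_c}(a_c). \]
We identify $i$ with its digit vector $(i_c)$. Let $W_a$ be the span of the orbit of $v$
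under $\sg{a_d:d\in D(m)}$. For $f\mid m$ and a family $\chi=(\chi_d)_{d\in D(f)}$ in
$K^*$ put
\begin{align*}
W_a(f,\chi)&=\{w\in W_a : a_dw=\chi_dw\text{ for all }d\in D(f)\},\\
V_a(i,f,\chi)&=E_i(a)W_a(f,\chi).
\end{align*}
We call the spaces $V_a(i,f,\chi)$ the {\em cells} of $a$. The goal of this section is
the following theorem, in which $\alpha^{[i]}\chi$ denotes the family
$(\alpha_d^{[i]}\chi_d)_{d\in D(f)}$.

\begin{thm}\label{CELL}
Let $a$ and $b$ be frames linked at $v$. There are elements $\alpha_{c,d}\in\F_p^*$, for
$c\in D(p^\nu)$ and $d\in D(m)$, of order a power of $r(d)$, with the following property.
For every subspace $C\le V$ invariant under both frames there is a set $I$ of triples
such that
\begin{equation}\label{cells}
C=\sum_{(i,f,\chi)\in I}V_a(i,f,\chi)=\sum_{(i,f,\chi)\in I}V_b(i,f,\alpha^{[i]}\chi),
\end{equation}
and all cells in the two sums are non-zero.
\end{thm}

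We prepare the proof with four lemmas. First observe that the vectors
\[ \prod_{d\in D(n)}a_d^{u_d}\,v,\qquad 0\le u_d<r(d), \]
form a basis of $V$ with one vector in each line. Those involving only $d\in D(m)$ form
a basis of $W_a$. Also, a monomial map which fixes every line and commutes with a group
transitive on the lines is a scalar.

The first lemma concerns a single frame. Its part (2) is a form of the well-known
description of a repeated-root code by a chain of simple-root codes,
cf.~\cite{CasMSS91}.

\begin{lem}\label{Lem1}
Let $a$ be a frame.
\begin{enumerate}[(1)]
\item Each $E_i(a)$ is injective on $W_a$, and $V=\bigoplus_iE_i(a)W_a$. If $\nu>0$,
then $\ker(a_p-1)^{j+1}$ is the sum of the terms with $i_p\le j$.
\item The non-zero spaces $W_a(m,\chi)$ are one-dimensional, and $W_a$ is their direct
sum. Every $a$-invariant subspace has the form
$\bigoplus_\chi\bigoplus_{i<k(\chi)}V_a(i,m,\chi)$ for some integers
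$0\le k(\chi)\le p^\nu$.
\item If $W_a(f,\chi)\ne0$, then it has the basis
\[ \prod_{d\in D(f)}\Big(\sum_{u=0}^{r(d)-1}(a_d/\chi_d)^u\Big)
\prod_{d\in D(m)\setminus D(f)}a_d^{u_d}\,v,\qquad 0\le u_d<r(d). \]
\end{enumerate}
\end{lem}

\proof
The $p$-group generated by the maps $a_c$, $c\in D(p^\nu)$, contains no scalar other
than $1$. Hence it is cyclic of order $p^\nu$, say $\sg{z}$, and the natural map
$K[z]\otimes W_a\to V$ is bijective. The ideals of $K[z]$ are the powers of $(z-1)$, and
$a_c-1$ generates the same ideal as $(z-1)^{p^\nu/c}$.

The coefficient of $(X-1)^t$ in $\varepsilon_j(X)$ is $\sum_uu^j\binom ut$. This is zero
if $j+t<p-1$ and non-zero if $j+t=p-1$. Therefore $E_i(a)$ generates the same ideal as
$(z-1)^{p^\nu-1-i}$. So $E_0(a),\dots,E_{k-1}(a)$ form a basis of the unique ideal of
dimension $k$, which is the annihilator of $(z-1)^k$. This gives (1), since $i_p\le j$
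means that $i<(j+1)p^{\nu-1}$.

The group $\sg{a_d:d\in D(m)}$ is abelian of order prime to $p$, and $W_a$ is a cyclic
module for it. So $W_a$ is a direct sum of one-dimensional submodules with distinct
characters. The isotypic components of $V$ for this group are the spaces
$K[z]W_a(m,\chi)$, which are free $K[z]$-modules of rank one. This gives (2).

In (3), the group generated by the maps $a_d/\chi_d$, $d\in D(f)$, fixes a non-zero
vector, so it contains no scalar other than $1$. It is therefore cyclic of order $f$ and
semiregular on the lines. The first product in (3) is the sum of its elements. Thus the
listed vectors are orbit sums, one for each of its orbits on the lines of $W_a$, and they
form a basis of its fixed space in $W_a$.
\QED

For the rest of the section $a$ and $b$ are linked at $v$. Let $A$ and $B$ be the groups
generated by the two frames, and put $G=\sg{A,B}$. A divisor $h$ of $n$ is called
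{\em invariant} if $\bar G$ has a system of blocks of size $h$. This system is unique,
and we denote it by $\delta_h$. Indeed, it consists of the orbits of the subgroup of
order $h$ of $\bar A$, and equally of $\bar B$. Conversely, $h$ is invariant whenever
these two subgroups have the same orbits. The invariant divisors are closed under taking
greatest common divisors and least common multiples.

\begin{lem}\label{Lem2}
There is a chain $1=h_0\mid h_1\mid\cdots\mid h_t=n$ of invariant divisors in which all
quotients $h_{j+1}/h_j$ are primes.
\end{lem}

\proof
Let $h\mid h'$ be consecutive terms of a maximal chain, and let $\Delta\in\delta_{h'}$.
The stabilizer of $\Delta$ induces a solvable primitive group on the blocks of $\delta_h$
contained in $\Delta$. So $h'/h$ is a power of a prime $r$. The Sylow $r$-subgroups of
the stabilizers of $\Delta$ in $\bar A$ and $\bar B$ induce two regular cyclic groups on
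these blocks, and by (L2) they generate an $r$-group. A central element of order $r$ of
this group lies in both cyclic groups, because a regular abelian group is its own
centralizer. Hence the subgroups of order $hr$ of $\bar A$ and $\bar B$ have the same
orbits on $\Delta$. As $\Delta$ was arbitrary, $hr$ is invariant, and so $h'=hr$.
\QED

The next lemma defines the constants of Theorem \ref{CELL}.

\begin{lem}\label{Lem3}
Let $c\in D(p^\nu)$ and $d\in D(n)$. There are an integer $\alpha$ and an invariant
divisor $h$ with $c\nmid h$ such that
\begin{equation}\label{alpha}
a_ca_d\,\omega\ \text{ and }\ b_c^{\alpha}b_d\,\omega\ \text{ lie in the same block of }
\delta_h.
\end{equation}
The residue $\alpha_{c,d}\in\F_p$ of $\alpha$ is the same for all such pairs
$(\alpha,h)$. It is non-zero, and its order is a power of $r(d)$. Moreover,
$\alpha_{c,d}=1$ if $r(d)=p$, or if some invariant divisor is divisible by $d$ but not
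by $c$.
\end{lem}

\proof
Suppose that $(\alpha,h)$ and $(\alpha',h')$ are two such pairs, and let $k$ be the least
common multiple of $h$ and $h'$. Then $\bar b_c^{\,\alpha-\alpha'}$ fixes a block of
$\delta_k$, so its order divides $k$. As $c\nmid k$, we get $p\mid\alpha-\alpha'$.

By Lemma \ref{Lem2} there are invariant divisors $h$ and $ph$ with $c\nmid h$ and
$c\mid ph$. Let $\omega\in\Delta\in\delta_{ph}$. The stabilizer of $\Delta$ induces a
solvable transitive group on the $p$ blocks of $\delta_h$ in $\Delta$, that is, a
subgroup of $\mathrm{AGL}(1,p)$. The maps $a_c$ and $b_c$ induce non-trivial
translations. Since $a_c\omega=b_c\omega$, they induce the same translation $t$.

The element $g=b_d^{-1}a_d$ fixes $\omega$, and it conjugates $t$ to some $t^\alpha$ with
$p\nmid\alpha$. Then $ga_c\omega$ and $b_c^\alpha\omega$ lie in the same block of
$\delta_h$, which gives \eqref{alpha}. By (L2), $\bar g$ is an $r(d)$-element, and
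therefore so is $\alpha_{c,d}$. In particular, $\alpha_{c,d}=1$ if $r(d)=p$.

Finally, if $h$ is any invariant divisor with $d\mid h$, then $a_d$ and $b_d$ fix every
block of $\delta_h$, and \eqref{alpha} holds with $\alpha=1$.
\QED

\begin{lem}\label{Lem4}
Suppose that every element of $G$ which fixes all lines is a scalar, and let $r$ be an
invariant prime. Then $G$ has an abelian normal subgroup $H$ which contains $a_r$ and
$b_r$, fixes every block of $\delta_r$, and induces a group of order $r$ on each block.
\end{lem}

\proof
The kernel of $G$ on $\delta_r$ induces a transitive subgroup of $\mathrm{AGL}(1,r)$ on
each block. Let $H$ consist of the elements of this kernel which induce a translation on
every block. Then $H$ is normal in $G$, it contains $a_r$ and $b_r$, and $\bar H$ is an
elementary abelian $r$-group. Commutators in $H$ are scalars, so they define a
$G$-invariant alternating form $\bar H\times\bar H\to\mu_r$.

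Assume that $H$ is not abelian. Then some commutator is a scalar of order $r$. Taking
determinants shows that every $H$-invariant subspace has dimension divisible by $r$. So
$H$ is irreducible on $V_\Delta$ for each $\Delta\in\delta_r$. By Schur's lemma a central
element of $H$ is a scalar on each $V_\Delta$, hence it fixes all lines. Thus the form is
non-degenerate.

Choose a preimage in $H$ of each element of $\bar H$, and restrict these to one
$V_\Delta$. The restrictions are eigenvectors for the conjugation action of $H$ on
$\mathrm{End}(V_\Delta)$, with distinct characters. So $|\bar H|\le r^2$. Hence
$|\bar H|=r^2$, and $G$ acts on $\bar H$ as a subgroup of $\mathrm{SL}(2,r)$.

The group $A$ fixes the non-trivial element $\bar a_r$, so it acts on $\bar H$ as an
$r$-group. The same holds for $B$. Therefore $a_d$ and $b_d$ act trivially unless
$r(d)=r$. By (L2), $G$ acts as an $r$-group, and so it fixes some $\bar g\ne1$ with
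$g\in H$. As $\bar g$ centralizes $\bar A$, it lies in $\bar A$. Then $g$ is a scalar
multiple of an element of $A$, and it commutes with $A$. In the same way it commutes with
$B$. Thus $g$ is central in $G$, which contradicts the non-degeneracy of the form.
\QED

\noindent{\sc Proof of Theorem \ref{CELL}.}
We take the constants $\alpha_{c,d}$ from Lemma \ref{Lem3}, and call a subspace
{\em cellular} if it has an expression \eqref{cells} with non-zero cells. A sum of
cellular subspaces is cellular. We prove by induction on $n$ that every $G$-invariant
subspace $C$ is cellular. This is clear for $n=1$, so let $n>1$.

\medskip

\noindent{\sc Claim.} {\em If $h<n$ is invariant and
$C=\bigoplus_{\Delta\in\delta_h}(C\cap V_\Delta)$, then $C$ is cellular.}

\medskip

Let $\omega\in\Delta\in\delta_h$. The restrictions to $V_\Delta$ of the maps $a_d$ and
$b_d$ with $d\in D(h)$ form frames $\tilde a$ and $\tilde b$ linked at $v$. Their
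constants are the $\alpha_{c,d}$ with $c,d\in D(h)$. Indeed, if \eqref{alpha} holds for an
invariant divisor $h'$, then it holds for the restricted frames with $\gcd(h,h')$. By
induction, $C\cap V_\Delta$ is cellular for $\tilde a$ and $\tilde b$.

Let $g$ run over the products $\prod_{d\in D(n)\setminus D(h)}a_d^{u_d}$ with
$0\le u_d<r(d)$. These carry $\Delta$ to all blocks of $\delta_h$, so
$C=\sum_gg(C\cap V_\Delta)$. The polynomials $\varepsilon_0,\dots,\varepsilon_{p-1}$ span
all polynomials of degree less than $p$. Together with Lemma \ref{Lem1}(3), this shows
that for every non-zero cell of $\tilde a$,
\[ \sum_g g\,V_{\tilde a}(\tilde\imath,f,\chi)=\sum_iV_a(i,f,\chi), \]
where $i$ runs over the digit vectors extending $\tilde\imath$. The cells on the right
are non-zero. The same statements hold for $b$. By Lemma \ref{Lem3}, $\alpha_{c,d}=1$
whenever $d\mid h$ and $c\nmid h$. So $\alpha_d^{[i]}=\alpha_d^{[\tilde\imath]}$ for
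$d\in D(f)$, and the claim follows.

\medskip

\noindent{\sc Case 1.} Some non-scalar element of $G$ fixes all lines.

\medskip

The kernel of $G\to\bar G$ acts on each line by a character. Grouping together the lines
with the same character gives a system of blocks $\delta_h$ with $h<n$. The spaces
$V_\Delta$, $\Delta\in\delta_h$, are the isotypic components of the kernel, so the Claim
applies.

\medskip

In the remaining cases we choose an invariant prime $r$ by Lemma \ref{Lem2}, and take
$H$ from Lemma \ref{Lem4}. We shall pass to monomial spaces $\tilde V$ of dimension $n/r$
whose lines are indexed by $\delta_r$ and are permuted by $G$ accordingly. For
$d\in D(n)\setminus\{r\}$ put $\tilde d=d/r$ if $r(d)=r$, and $\tilde d=d$ otherwise. This
is a bijection onto $D(n/r)$. We shall take $\tilde a_{\tilde d}$ and
$\tilde b_{\tilde d}$ to be scalar multiples of the maps induced by $a_d$ and $b_d$ on
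$\tilde V$. Then (F1), (L1) and (L2) are inherited, and only (F2) and (L3) have to be
checked. The new constants satisfy $\tilde\alpha_{\tilde c,\tilde d}=\alpha_{c,d}$,
because \eqref{alpha} for $h$ implies \eqref{alpha} in $\tilde V$ for
$\mathrm{lcm}(h,r)/r$, which is not divisible by $\tilde c$.

\medskip

\noindent{\sc Case 2.} Case 1 does not hold, and $r\ne p$.

\medskip

The group $H$ is abelian of order prime to $p$, so $C$ is the sum of its intersections
with the isotypic components of $H$. The group $G$ permutes these components. Hence the
sum $V(t)$ of all components of dimension $t$ is $G$-invariant, and we may assume that
$C\le V(t)\ne0$ for some $t$.

On each $V_\Delta$, $\Delta\in\delta_r$, the eigenvalues of $a_r$ are the $r$ distinct
$r$-th roots of the scalar $a_r^r$. So each eigenspace of $a_r$ in $V$ is a sum of $n/r$
one-dimensional $H$-modules, one in each $V_\Delta$. A component $Y$ is the sum of some
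of these modules, all from one eigenspace. Call the union of the corresponding blocks
$\Delta$ the {\em support} of $Y$. It has size $r\dim Y$.

Since $A$ preserves each eigenspace of $a_r$, the supports of the components in one
eigenspace form an $\bar A$-invariant partition of $\Omega$. It follows that the supports
of the components of dimension $t$ are exactly the orbits of the subgroup of order $rt$
of $\bar A$. They are permuted by $G$, so $rt$ is invariant. If $rt<n$, then the Claim
applies with $h=rt$.

Let $rt=n$. Then each component $Y\le V(t)$ is a whole eigenspace of $a_r$, and by
symmetry also of $b_r$. Hence it is $G$-invariant, and we may assume that $C\le Y$. Let
$\pi$ be the projection onto $Y$ along the other components. It commutes with $G$. It is
a spectral projection of both $a_r$ and $b_r$, and so it is given by a non-zero
polynomial of degree less than $r$ in either of them. Thus $\tilde v=\pi v\ne0$, and
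$a_d\tilde v=b_d\tilde v$ for all $d$. In particular, $a_r$ and $b_r$ act on $Y$ as the
same scalar $\kappa$.

The restrictions of the other $a_d$ and $b_d$ to $\tilde V=Y$ clearly satisfy (F2), so
they form frames $\tilde a$ and $\tilde b$ linked at $\tilde v$. We have
$W_{\tilde a}=\pi W_a=\{w\in W_a:a_rw=\kappa w\}$. Therefore
\[ V_{\tilde a}(i,f,\tilde\chi)=V_a(i,rf,\chi),\quad\text{where }\chi_r=\kappa
\text{ and }\chi_d=\tilde\chi_{\tilde d}\text{ for }d\ne r, \]
and likewise for $b$. By induction, $C$ is cellular for $\tilde a$ and $\tilde b$. Since
$r$ is invariant, Lemma \ref{Lem3} gives $\alpha_{c,r}=1$ for all $c$. Hence $C$ is
cellular for $a$ and $b$.

\medskip

\noindent{\sc Case 3.} Case 1 does not hold, and $r=p$.

\medskip

The Sylow $p$-subgroup $H_p$ of $H$ is normal in $G$ and contains $a_p$ and $b_p$. Let
$\Delta\in\delta_p$. An element of $H_p$ fixing the lines of $\Delta$ acts on $V_\Delta$
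as a scalar of $p$-power order, that is, trivially. So $H_p$ induces a group of order $p$
on $V_\Delta$, generated by $a_p$ and also by $b_p$. Consequently,
\[ V_j=\ker(a_p-1)^{j+1}=\ker(b_p-1)^{j+1}\qquad(-1\le j<p) \]
is the subspace annihilated by the $(j+1)$-th power of the augmentation ideal of
$K[H_p]$. In particular, it is $G$-invariant.

Fix $j\ge0$, put $\tilde V=V_j/V_{j-1}$, and let $\pi:V_j\to\tilde V$ be the natural map.
Each $V_\Delta$ contributes one line to $\tilde V$. The line belonging to the block of
$\omega$ is spanned by $\tilde v=\pi(\varepsilon_j(a_p)v)$.

On the space $V_\Delta$ containing $v$ we have $a_p=b_p$. Let $d\ne p$. On the space
$V_\Delta$ containing $a_dv=b_dv$ we have $a_p=b_p^\beta$ for some $\beta$, and
$\beta=\alpha_{p,d}$ by Lemma \ref{Lem3} with $h=1$. On this space
$\varepsilon_j(a_p)=\sum_uu^jb_p^{\beta u}=\beta^{-j}\varepsilon_j(b_p)$. Therefore
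\[ b_d\,\varepsilon_j(a_p)v=\varepsilon_j(b_p)b_dv
=\alpha_{p,d}^{\,j}\,\varepsilon_j(a_p)a_dv=\alpha_{p,d}^{\,j}\,a_d\,\varepsilon_j(a_p)v. \]
Let $\tilde a_{\tilde d}$ and $\tilde b_{\tilde d}$ be the maps induced on $\tilde V$ by
$\alpha_{p,d}^{\,j}a_d$ and $b_d$. We have just shown that (L3) holds at $\tilde v$.
Condition (F2) holds because $\alpha_{p,d}=1$ when $r(d)=p$, and because $a_p$ and $b_p$
act trivially on $\tilde V$. By induction, $\tilde C=\pi(C\cap V_j)$ can be written with
non-zero cells as
\begin{equation}\label{layer}
\tilde C=\sum V_{\tilde a}(\tilde\imath,f,\tilde\chi)
=\sum V_{\tilde b}(\tilde\imath,f,\tilde\alpha^{[\tilde\imath]}\tilde\chi).
\end{equation}

Put $P_{a,j}=\bigoplus_{i_p=j}E_i(a)W_a$. By Lemma \ref{Lem1}(1) and (2), we have
$C=\bigoplus_j(C\cap P_{a,j})$, and $\pi$ maps $P_{a,j}$ bijectively onto $\tilde V$ and
$C\cap P_{a,j}$ onto $\tilde C$. The map $w\mapsto\pi(\varepsilon_j(a_p)w)$ from $W_a$ to
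$W_{\tilde a}$ commutes with $a_d$ for $d\in D(m)$. It is onto, and both spaces have
dimension $m$, so it is bijective. The same statements hold for $b$.

For a triple in \eqref{layer}, define $i$ by $i_p=j$ and $i_c=\tilde\imath_{\tilde c}$ for
$c\ne p$, and put $\chi_d=\alpha_{p,d}^{-j}\tilde\chi_d$. Then
$\alpha^{[i]}\chi=\tilde\alpha^{[\tilde\imath]}\tilde\chi$, and
\[ \pi V_a(i,f,\chi)=V_{\tilde a}(\tilde\imath,f,\tilde\chi),\qquad
\pi V_b(i,f,\alpha^{[i]}\chi)
=V_{\tilde b}(\tilde\imath,f,\tilde\alpha^{[\tilde\imath]}\tilde\chi). \]
Hence $C\cap P_{a,j}=\sum V_a(i,f,\chi)$ and
$C\cap P_{b,j}=\sum V_b(i,f,\alpha^{[i]}\chi)$. Summing over $j$, we find that $C$ is
cellular.
\QED

\section{Proof of Theorem \ref{MAIN1}}

It remains to express cells in terms of roots. The subalgebra $W=K[x^{p^\nu}]$ of
$K\otimes R_\lambda$ is isomorphic to $K[X]/(X^m-\lambda)$. It has a basis of primitive
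idempotents $w_\xi$, indexed by the $m$ distinct roots $\xi$ of $X^n-\lambda$, where
$x^{p^\nu}w_\xi=\xi^{p^\nu}w_\xi$.

\begin{lem}\label{Lem5}
Let $a$ be a frame on $K\otimes R_\lambda$ of the form $a_d=\theta_dx^{s_dn/d}$, and let
$v=1$.
\begin{enumerate}[(1)]
\item The cell $V_a(i,f,\chi)$ is spanned by the vectors $E_i(a)w_\xi$ such that
$\theta_d\xi^{s_dn/d}=\chi_d$ for all $d\in D(f)$. If there are such roots $\xi$, then
they form a coset of $\mu_{m/f}$.
\item For every ideal $C$ of $R_\lambda$, the vectors $E_i(a)w_\xi$ with $0\le i<p^\nu$
and $\xi\in Z_i(C)$ form a basis of $K\otimes C$.
\end{enumerate}
\end{lem}

\proof
We have $W_a=W$, and $a_dw_\xi=\theta_d\xi^{s_dn/d}w_\xi$ for $d\in D(m)$. Since $s_d$ is
prime to $d$, an element $\zeta\in\mu_m$ satisfies $\zeta^{s_dn/d}=1$ for all $d\in D(f)$
exactly when $\zeta\in\mu_{m/f}$. This gives (1).

The check polynomial is the characteristic polynomial of $x$ on $C$, and
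$(K\otimes C)w_\xi$ is the generalized eigenspace for $\xi$. So the dimension of this
space is the multiplicity of $\xi$ in the check polynomial. Now (2) follows from Lemma
\ref{Lem1}(2).
\QED

\noindent{\sc Proof of Theorem \ref{MAIN1}.}
The implication (2) $\Rightarrow$ (1) is clear.

\medskip

(1) $\Rightarrow$ (3): Take $\psi$, $a$ and $b$ from Theorem \ref{LINK}. Both frames
preserve $K\otimes C$, so this space has an expression \eqref{cells}. The elements $s_d$,
$\theta_d$ and $\alpha_{c,d}$ with $d\in D(m)$ form a parameter system $\tau$. By Lemma
\ref{Lem5}, the first sum in \eqref{cells} shows that $Z_i(C)$ is the union of the cosets
\[ \{\xi : \xi^n=\lambda,\ \theta_d\xi^{s_dn/d}=\chi_d\text{ for }d\in D(f)\},
\qquad(i,f,\chi)\in I. \]
The map $\psi$ carries the cells of $b$ to those of the frame $(y_d)$ with base vector
$1$. So the second sum shows that $Z_i(C')$ is the union of the cosets
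\[ \{\eta : \eta^n=\lambda',\ \eta^{n/d}=\alpha_d^{[i]}\chi_d\text{ for }d\in D(f)\},
\qquad(i,f,\chi)\in I. \]
The two cosets belonging to one triple satisfy \eqref{match}.

\medskip

(3) $\Rightarrow$ (2): We use the same system $\tau$. Let $a$ be the frame with $a_c=x_c$
for $c\in D(p^\nu)$ and $a_d=\theta_dx^{s_dn/d}$ for $d\in D(m)$. Let $b$ be the frame
$(y_d)$ on $K\otimes R_{\lambda'}$. If $\beta\in\F_p^*$, and $u'\in\{0,\dots,p-1\}$ is
the residue of $\beta u$, then $\sum_uu^jX^{u'}=\beta^{-j}\varepsilon_j(X)$. Hence
\eqref{Phi} gives
\begin{equation}\label{PhiE}
\Phi_\tau\Big(E_i(a)\prod_{d\in D(m)}a_d^{u_d}\Big)
=E_i(b)\prod_{d\in D(m)}\big(b_d/\alpha_d^{[i]}\big)^{u_d},\qquad0\le u_d<r(d).
\end{equation}
By Lemma \ref{Lem1}(3), $\Phi_\tau$ maps $V_a(i,f,\chi)$ onto
$V_b(i,f,\alpha^{[i]}\chi)$ whenever both cells are non-zero. By Lemma \ref{Lem5}(1),
each pair of $i$-matched cosets corresponds to such a pair of cells. Lemma \ref{Lem5}(2)
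now yields $\Phi_\tau(K\otimes C)=K\otimes C'$. As $\Phi_\tau$ is defined over $\F_q$, we
get $\Phi_\tau(C)=C'$.
\QED

\begin{exm}
Let $q=3$, $n=8$ and $U=\{\pm1\}$, and denote eighth roots of unity by their exponents in
$\Z_8$. Consider the cyclic codes with $Z_0(C)=\{0,4,1,3\}$ and $Z_0(C')=\{2,6,5,7\}$.
These two sets occur in \cite{DasL22} as an instance of monomial equivalence not given by
an affine map. Take $(\theta_2,\theta_4,\theta_8)=(1,-1,-1)$ and
$(s_2,s_4,s_8)=(1,3,1)$. The conditions \eqref{match} for $d=2,4,8$ read
\[ \eta\equiv\xi\pmod 2,\qquad\eta\equiv3\xi+2\pmod 4,\qquad\eta\equiv\xi+4\pmod 8. \]
So $\{0,4\}$ is matched with $\{2,6\}$ for $f=4$, while $\{1\}$ and $\{3\}$ are matched
with $\{5\}$ and $\{7\}$ for $f=8$.
\QED
\end{exm}

\section{Proofs of Theorems \ref{MAIN2} and \ref{MAIN3}}

We begin by defining the reduced systems. Fix $C\subseteq R_\lambda$ and $\lambda'$. Let
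$r$ be a prime divisor of $m$, and let $r^e$ be its largest power dividing $m$. Let $T_r$
be the group of all families $\alpha=(\alpha_c)_{c\in D(p^\nu)}$ of $r$-elements of
$\F_p^*$, and put
\[ M_k=\sg{U,x^{n/r^k}}\times T_r\qquad(0\le k\le e). \]
For $t=(g(x),\alpha)\in M_e$ and a root $\xi$ of $X^n-\lambda$, put
$t(\xi,i)=g(\xi)\prod_c\alpha_c^{i_c}$. This value is multiplicative in $t$. To give the
parameters belonging to $d=r^k$ is the same as to give an element
\[ t_k=\big(\theta_dx^{s_dn/d},(\alpha_{c,d})_c\big)\in M_k\setminus M_{k-1}. \]
The corresponding condition in \eqref{match} is $\eta^{n/r^k}=t_k(\xi,i)$. We also put
$t_0=(\lambda',1)\in M_0$. For $1\le k\le e$ let
\begin{align*}
N_k&=\{(\xi,i) : \xi\in Z_i(C)\text{ and }\xi\mu_{r^{e-k+1}}\not\subseteq Z_i(C)\},\\
Q_k&=\{t\in M_{k-1} : t(\xi,i)=1\text{ for all }(\xi,i)\in N_k\}.
\end{align*}
Then $N_1\supseteq\cdots\supseteq N_e$ and $Q_1\le\cdots\le Q_e$. Let $\ell$ be the
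largest $k$ with $N_k\ne\emptyset$, or $\ell=0$ if there is none. Fix a transversal of
$Q_k$ in $M_k$ for each $k$. A parameter system is {\em reduced for $C$} if the following
hold for every prime $r\mid m$:
\begin{enumerate}[(R1)]
\item $t_k^{\,r}\in t_{k-1}Q_k$ for $1\le k\le\ell$;
\item $t_k$ lies in the chosen transversal for $1\le k\le\ell$, and $t_k=(x^{n/r^k},1)$
for $k>\ell$.
\end{enumerate}

\begin{lem}\label{Lem6}
The space $\Phi_\tau(C)$ does not change if each $t_k$ with $1\le k\le\ell$ is multiplied
by an element of $Q_k$, and each $t_k$ with $k>\ell$ is replaced by any element of
$M_k\setminus M_{k-1}$.
\end{lem}

\proof
Let $\xi\in Z_i(C)$. Let $k$ be the largest index with $(\xi,i)\in N_k$, or $k=0$ if there
is none. Then $S=\xi\mu_{r^{e-k}}\subseteq Z_i(C)$, and the permitted changes do not
affect the values $t_1(\xi,i),\dots,t_k(\xi,i)$. Let $a$ and $b$ be as in \eqref{PhiE},
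and note that $E_i(a)$ does not depend on $\tau$. By Lemma \ref{Lem5}(2), it suffices to
show that the span of the vectors $E_i(a)w_{\xi'}$, $\xi'\in S$, keeps its image.

The algebra $W$ is the tensor product of its subalgebras $W_1=K[x^{n/r^e}]$ and
$W_2=K[x^{p^\nu r^e}]$. By \eqref{PhiE},
\[ \Phi_\tau(E_i(a)w_1w_2)=E_i(b)\,\sigma_1(w_1)\,\sigma_2(w_2)
\qquad(w_1\in W_1,\ w_2\in W_2), \]
where $\sigma_1$ and $\sigma_2$ are linear, and $\sigma_2$ does not depend on
$t_1,\dots,t_e$. The vectors $w_{\xi'}$, $\xi'\in S$, span $Jw$, where $w$ is a primitive
idempotent of $W_2$, and $J$ is the eigenspace of $x^{n/r^k}$ in $W_1$ for the eigenvalue
$\xi^{n/r^k}$. Apply Lemma \ref{Lem1}(3) to the frame $(a_r,\dots,a_{r^e})$ on $W_1$ to
get a basis of $J$. By \eqref{PhiE}, the space $\sigma_1(J)$ is then spanned by the
elements
\[ \prod_{j=1}^{k}\Big(\sum_{u=0}^{r-1}\big(b_{r^j}/t_j(\xi,i)\big)^u\Big)
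\prod_{j=k+1}^{e}b_{r^j}^{\,u_j},\qquad0\le u_j<r. \]
These depend on $\tau$ only through $t_1(\xi,i),\dots,t_k(\xi,i)$.
\QED

\noindent{\sc Proof of Theorem \ref{MAIN2}.}
Let $C'$ be $U$-equivalent to $C$, and take $\tau$ as in Theorem \ref{MAIN1}(3). We saw in
Section 4 that $\Phi_\tau(C)=C'$. Let $(\xi,i)\in N_k$. Then $\xi$ lies in a coset
$\xi\mu_{m/f}\subseteq Z_i(C)$ which is $i$-matched with some $\eta\mu_{m/f}$. The
definition of $N_k$ forces $r^k\mid f$. Hence
\[ t_k(\xi,i)^r=\eta^{n/r^{k-1}}=t_{k-1}(\xi,i), \]
and $\tau$ satisfies (R1). The changes in Lemma \ref{Lem6} preserve (R1), because
$Q_k\le Q_{k+1}$. Making them for one prime after another, we obtain a reduced system
whose map still carries $C$ onto $C'$. The converse is clear.

We count the sequences $(t_1,\dots,t_e)$ satisfying (R1) and (R2) for one prime $r$. If
$\ell=0$, there is only one. Otherwise fix $(\xi,i)\in N_\ell$. By (R1),
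$t_\ell(\xi,i)^{r^\ell}=\lambda'$. Once $s_{r^\ell}$ and the component in $T_r$ are
chosen, this equation leaves at most $\gcd(r^\ell,|U|)$ values for $\theta_{r^\ell}$. Its
solutions in $M_\ell\setminus M_{\ell-1}$ form a union of cosets of $Q_\ell$. So there
are at most
\[ \phi(r^\ell)\,|T_r|\gcd(r^\ell,|U|)\,/\,|Q_\ell| \]
choices for $t_\ell$. For $1\le k<\ell$, the element $t_k$ lies in
$t_{k+1}^{\,r}Q_{k+1}$, which leaves at most $|Q_{k+1}:Q_k|$ choices. The product of
these bounds is at most $\phi(r^e)|T_r|\gcd(r^e,|U|)$. Multiplying over all $r$, we find
that the number of reduced systems is at most
\[ \phi(m)(p-1)^\nu\gcd(m,|U|)\le\phi(n)\gcd(n,|U|). \]
\QED

\noindent{\sc Proof of Theorem \ref{MAIN3}.}
Now $U=1$ and $\lambda=\lambda'=1$. A descending chain of subsets $Z_i\subseteq\mu_m$
comes from a cyclic code over $\F_q$ exactly when $Z_i^q=Z_i$ for all $i$. Two codes are
equivalent by a multiplier exactly when there is an integer $s$ prime to $m$ with
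$Z_i(C')=Z_i(C)^s$ for all $i$. The kernel of the reduction
$\Z_{m/r}^*\to\Z_{m/r^e}^*$ has order $\phi(r^{e-1})$. So condition (2) for the prime $r$
is equivalent to the following:
\begin{enumerate}
\item[$(*)$] every integer prime to $r$ and congruent to $1$ modulo $m/r^e$ is congruent
to a power of $q$ modulo $m/r$.
\end{enumerate}

Assume (1) and (2). Let $C$ and $C'$ be permutation equivalent, and take $\tau$ as in
Theorem \ref{MAIN1}(3). All $\theta_d$ are equal to $1$, and by (1) so are all
$\alpha_{c,d}$. For $f\mid m$ choose an integer $s(f)$ prime to $m$ such that
$s(f)\equiv s_d\pmod d$ whenever $d\in D(f)$ and $\gcd(d,f/d)=1$. If $S$ and $S'$ are
matched cosets of $\mu_{m/f}$, then $S'=S^{s(f)}$.

Put $s=s(m)$. If $r^e\mid f$, then $s(f)\equiv s\pmod{r^e}$. Hence, modulo $f$, the
quotient $s(f)/s$ is a product of integers as in $(*)$, one for each prime $r\mid m$ with
$r^e\nmid f$. For these primes $f\mid m/r$. Therefore $s(f)\equiv sq^j\pmod f$ for some
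$j$, and $S'=S^{sq^j}$. The sets $Z_i(C)$ and $Z_i(C')$ are fixed by the $q$-th power map,
so we conclude that $Z_i(C')=Z_i(C)^s$ for all $i$.

For the converse we construct counterexamples.

\medskip

\noindent{\sc Case 1.} Condition (1) fails.

\medskip

Let $\beta\in\F_p^*$ have prime order dividing $m$. Let $C$ and $C'$ have the check
polynomials $(X^m-1)(X-1)$ and $(X^m-1)(X-\beta)$. Then $Z_0(C)=Z_0(C')=\mu_m$,
$Z_1(C)=\{1\}$ and $Z_1(C')=\{\beta\}$, and the other sets are empty. No multiplier maps
$C$ to $C'$. Take $\alpha_{p^\nu,d}=\beta^{n/d}$, whose order is a power of $r(d)$, and
let all other parameters be $1$. Then $\mu_m$ is $0$-matched with itself for $f=1$, and
$\{1\}$ is $1$-matched with $\{\beta\}$ for $f=m$. So the codes are permutation
equivalent.

\medskip

\noindent{\sc Case 2.} Condition (2) fails for a prime $r$.

\medskip

Put $m'=m/r^e$. There is some $j$ with $1\le j<e$ such that the subgroup generated by $q$
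in $\Z_{r^jm'}^*$ does not contain the kernel of $\Z_{r^jm'}^*\to\Z_{r^{j-1}m'}^*$.
Indeed, otherwise multiplying the orders of these kernels would give (2). Choose $s$ prime
to $r$, with $s\equiv1\pmod{r^{j-1}m'}$, which is not a power of $q$ modulo $r^jm'$.

Let $\zeta\in K$ have order $m$ and let $\xi\in K$ have order $r^jm'$. Put
$Y=\bigcup_k(\zeta\mu_r)^{q^k}$. As $e\ge2$, all elements of $Y$ have order $m$. Define
$C$ and $C'$ by
\[ Z_0(C)=Y\cup\{\xi^{q^k}:k\ge0\},\qquad Z_0(C')=Y\cup\{\xi^{sq^k}:k\ge0\}, \]
the other sets being empty. Take $s_{r^e}\equiv s\pmod{r^e}$, and let all other
parameters be $1$. Every coset of $\mu_r$ is matched with itself for $f=m/r$. Also
$\xi^{s-1}\in\mu_r$, and $r\mid n/d$ for all $d\in D(m)\setminus\{r^e\}$. So
$\{\xi^{q^k}\}$ is matched with $\{\xi^{sq^k}\}$ for $f=m$. Hence $C$ and $C'$ are
permutation equivalent.

Suppose that $Z_0(C)^t=Z_0(C')$ for some $t$ prime to $m$. Comparing orders gives
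$\zeta^t\in Y$, so $t$ is a power of $q$ modulo $m/r$, and hence modulo $r^jm'$. It also
gives $\xi^t=\xi^{sq^k}$ for some $k$. Then $s$ is a power of $q$ modulo $r^jm'$,
contrary to its choice.
\QED

\begin{thebibliography}{99}

\bibitem{AydLV19} N. Aydin, J. Lambrinos and O. VandenBerg, On equivalence of cyclic
codes, generalization of a quasi-twisted search algorithm, and new linear codes,
{\em Des. Codes Cryptogr.} {\bf 87} (2019), 2199--2212.

\bibitem{Bab77} L. Babai, Isomorphism problem for a class of point-symmetric structures,
{\em Acta Math. Acad. Sci. Hungar.} {\bf 29} (1977), 329--336.

\bibitem{CasMSS91} G. Castagnoli, J. L. Massey, P. A. Schoeller and N. von Seemann, On
repeated-root cyclic codes, {\em IEEE Trans. Inform. Theory} {\bf 37} (1991), 337--342.

\bibitem{DasL22} R. Dastbasteh and P. Lison\v ek, On the equivalence of linear cyclic and
constacyclic codes, arXiv:2211.00897.

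\bibitem{DasPCGS24} R. Dastbasteh, F. Padashnick, P. M. Crespo, M. Grassl and J. Sharafi,
Equivalence of constacyclic codes with shift constants of different orders,
arXiv:2403.04600.

\bibitem{DixM96} J. D. Dixon and B. Mortimer, {\em Permutation Groups}, Springer, New
York, 1996.

\bibitem{Dob15} E. Dobson, Monomial isomorphisms of cyclic codes, {\em Des. Codes
Cryptogr.} {\bf 76} (2015), 257--267.

\bibitem{DoeH92} K. Doerk and T. Hawkes, {\em Finite Soluble Groups}, de Gruyter, Berlin,
1992.

\bibitem{GueG12} K. Guenda and T. A. Gulliver, On the automorphism groups and equivalence
of cyclic combinatorial objects, arXiv:1207.3132.

\bibitem{Huf96} W. C. Huffman, The equivalence of two cyclic objects on $pq$ elements,
{\em Discrete Math.} {\bf 154} (1996), 103--127.

\bibitem{HufJP93} W. C. Huffman, V. Job and V. Pless, Multipliers and generalized
multipliers of cyclic objects and cyclic codes, {\em J. Combin. Theory Ser. A} {\bf 62}
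(1993), 183--215.

\bibitem{KoiK12} S. H. Koike-Quintanar and I. Kov\'acs, Isomorphic tetravalent cyclic
Haar graphs, arXiv:1212.3208.

\bibitem{Muz99} M. Muzychuk, On the isomorphism problem for cyclic combinatorial objects,
{\em Discrete Math.} {\bf 197/198} (1999), 589--606.

\bibitem{Muz04} M. Muzychuk, A solution of the isomorphism problem for circulant graphs,
{\em Proc. London Math. Soc.} (3) {\bf 88} (2004), 1--41.

\bibitem{Muz11} M. Muzychuk, A solution of an equivalence problem for semisimple cyclic
codes, arXiv:1105.4320.

\bibitem{MuzP17} M. Muzychuk and I. Ponomarenko, Finding a cycle base of a permutation
group in polynomial time, arXiv:1702.05292.

\bibitem{Pal87} P. P. P\'alfy, Isomorphism problem for relational structures with a cyclic
automorphism, {\em European J. Combin.} {\bf 8} (1987), 35--43.

\end{thebibliography}

\end{document}
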